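\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\rbf}{\rho_{\mathrm{BF}}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\exc}{exc}

\title{The Marcu--Fredenhagen ratio of the three-dimensional Ising lattice Higgs model up to and across the deconfinement point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Marcu--Fredenhagen ratio of the Ising lattice Higgs model on $\Z^3$ for every gauge coupling $\beta$ and all sufficiently small hopping parameters $\kappa$. Let $\beta_c$ be the critical point of the pure gauge theory. For $\beta<\beta_c$, the ratio converges to the square of the Bricmont--Fr\"ohlich parameter, and this limit tends to one as $\kappa\to0$. For $\beta\ge\beta_c-\kappa^4/64$, the ratio tends to zero exponentially fast. Hence the transition starts exactly at $\beta_c$. Slightly below $\beta_c$ it is re-entrant: as $\kappa$ increases, the limit is positive, then zero, and then positive again.
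\end{abstract}

\section{Introduction}

The Ising lattice Higgs model is obtained by coupling $\Z_2$ lattice gauge theory~\cite{W} to a matter field. Its parameters are the gauge coupling $\beta$ and the hopping parameter $\kappa$. When $\kappa=0$, the phases are told apart by Wilson loops. In three dimensions these pass from area law to perimeter law at a point $\beta_c$ which is dual to the critical point of the Ising model (see~\cite{A,DS}). When $\kappa>0$, a perimeter law always holds and another criterion is needed. Fredenhagen and Marcu~\cite{FM} proposed a ratio of Wilson line expectations, whose limit should vanish in the free phase and be positive in the confinement and Higgs phases. According to Fradkin and Shenker~\cite{FS}, the boundary between the confinement phase and the free phase should start at $(\beta_c,0)$ and bend towards smaller $\beta$, with a shift of order $\kappa^4$.

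Forsstr\"om~\cite{F} proved that the limit exists and is positive if $\kappa$ is large or $\beta$ is small, and that it is zero if $\beta$ is large and $\kappa$ is small. Thus there is a transition, but these results do not locate it. In this paper we remove all restrictions on $\beta$ in three dimensions. We show that the transition starts at $(\beta_c,0)$, and that the region where the limit vanishes extends below $\beta_c$ by at least the predicted order.

\subsection{Preliminary notation}

We work on $\Z^m$ with $m\ge3$ and put $B_N=[-N,N]^m$. Finite sets of edges, plaquettes or cubes are regarded as chains with coefficients in $\Z_2$, so $+$ is symmetric difference and $\partial$ is the boundary map. A \emph{loop} is a finite set of edges with empty boundary. It need not be connected. Distances and diameters refer to the supremum norm. The letters $C$ and $c$ denote positive constants which may change from line to line.

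\subsection{The Ising lattice Higgs model}

We use unitary gauge and the normalization of~\cite{F}. Each edge $e$ of $B_N$ carries a spin $\sigma_e=\pm1$. The Wilson line observable of a set of edges $\gamma$ is $W_\gamma=\prod_{e\in\gamma}\sigma_e$. A configuration has weight
\[
\exp\Bigl(2\beta\sum_b W_{\partial b}+2\kappa\sum_e\sigma_e\Bigr),
\]
where $b$ and $e$ run over the unoriented plaquettes and edges of $B_N$. We write $\langle\cdot\rangle_{\beta,\kappa}$ for the limit of the expectation as $N\to\infty$. Throughout, $t=\tanh2\kappa$. For $m=3$, we define $\beta_c$ by
\[
\tanh 2\beta_c=e^{-2J_c},
\]
where $J_c$ is the critical coupling of the Ising model on $\Z^3$.

\subsection{The Marcu--Fredenhagen ratio}

For integers $R,T\ge1$, consider the boundary of the rectangle $[0,T]\times[-R,R]$ in the $x_1x_2$-plane. The points $x=0$ and $y=Te_1$ cut it into a lower half $\gamma_1$ and an upper half $\gamma_2$. For $\kappa>0$, let
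\[
\rho(R,T)=\frac{\langle W_{\gamma_1}\rangle_{\beta,\kappa}\langle W_{\gamma_2}\rangle_{\beta,\kappa}}{\langle W_{\gamma_1+\gamma_2}\rangle_{\beta,\kappa}}.
\]
The Marcu--Fredenhagen parameter $\rho_{\beta,\kappa}$ is the limit of $\rho(R_n,T_n)$ as $R_n,T_n\to\infty$, when it exists. If $g(n)$ is the expectation of a straight Wilson line of length $n$, the Bricmont--Fr\"ohlich parameter~\cite{BF} is
\[
\rbf=\lim_{n\to\infty}g(n)^2/g(2n).
\]
We let $h_\beta(k)$ be the expectation of a $1\times k$ rectangular loop at $\kappa=0$.

\subsection{Main results}

The first theorem covers the whole confined phase of the pure gauge theory.

\begin{theorem}\label{thm:conf}
Let $m=3$ and $\beta_0<\beta_c$. There is $\kappa_1=\kappa_1(\beta_0)>0$ such that the following hold for $0\le\beta\le\beta_0$ and $0<\kappa\le\kappa_1$.
\begin{enumerate}[label=(\roman*)]
\item The limit $\rbf$ exists and is positive. There are $C,c>0$, depending on $\beta$ and $\kappa$, such that
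\[
\bigl|\log\rho(R,T)-2\log\rbf\bigr|\le C\bigl(e^{-cT}+Te^{-cR}\bigr)\qquad\text{for all }R,T\ge C.
\]
In particular, $\rho(R_n,T_n)\to\rho_{\beta,\kappa}=\rbf^2>0$ whenever $R_n,T_n\to\infty$ and $\log T_n=o(R_n)$.
\item The limit is analytic in $t$ and, uniformly in $\beta\le\beta_0$,
\[
\rho_{\beta,\kappa}=1-8t^2\sum_{k\ge2}(k-1)h_\beta(k)+O(t^4).
\]
\end{enumerate}
\end{theorem}

The second theorem covers all remaining values of $\beta$, with a threshold for $\kappa$ that does not depend on $\beta$.

\begin{theorem}\label{thm:free}
Let $m=3$. There is $\kappa_2\in(0,1)$ such that, if $0<\kappa\le\kappa_2$ and $\beta\ge\beta_c-\kappa^4/64$, then
\[
\rho(R,T)\le\kappa^{T/3-2}\qquad\text{for all }R,T\ge1.
\]
In particular, $\rho(R_n,T_n)\to0$ whenever $T_n\to\infty$.
\end{theorem}

Combining these with the positivity at large $\kappa$ from~\cite[Theorem~1.1]{F} gives the following.

\begin{corollary}\label{cor}
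Let $m=3$, and let $R_n,T_n$ increase to infinity with $T_n/R_n$ bounded.
\begin{enumerate}[label=(\roman*)]
\item For every $\beta\ge0$, the limit $\rho_{\beta,\kappa}$ exists for all small $\kappa>0$, and
\[
\lim_{\kappa\downarrow0}\rho_{\beta,\kappa}=\one\{\beta<\beta_c\}.
\]
\item If $0<\beta_c-\beta<\kappa_2^4/64$, then $\rho_{\beta,\kappa}$ is positive for $0<\kappa\le\kappa_1(\beta)$, zero for $(64(\beta_c-\beta))^{1/4}\le\kappa\le\kappa_2$, and positive for all large $\kappa$.
\end{enumerate}
\end{corollary}

The positivity results of~\cite{F} assume that $T_n/R_n$ is bounded, whereas Theorem~\ref{thm:conf} allows $T_n$ to be exponentially large in $R_n$. The last theorem shows that this is the correct scale.

\begin{theorem}\label{thm:long}
Let $m\ge3$ and $\beta,\kappa>0$. There is $C>0$ such that $\rho(R,T)\le\exp(-Te^{-CR})$ for all $R,T\ge1$.
\end{theorem}

\begin{remark}
One expects that, for each fixed small $\kappa$, the two regimes are separated by a single value of $\beta$. We do not prove this. Our results confine the transition to an interval to the left of $\beta_c$ whose length tends to zero with $\kappa$, but they give no rate, because $\kappa_1$ is not explicit. Theorems~\ref{thm:conf} and~\ref{thm:free} use duality with the Ising model and are therefore restricted to $m=3$.
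\end{remark}

\subsection{Relation to other work}

The ratio was first analysed by convergent expansions in~\cite{FM}. The closest rigorous results are Theorems~1.1--1.3 of~\cite{F}. Eldridge, Forsstr\"om and Schweinhart~\cite{EFS} treat the Potts lattice Higgs model in the same three regimes, with $\liminf$ in place of $\lim$ in the positivity statements. Forsstr\"om~\cite{F2} treats $U(1)$ in dimensions $m\ge4$. She also shows there that a perimeter law for the pure theory makes the ratio vanish for fixed aspect ratios when $\kappa$ is below a threshold depending on $\beta$. Proposition~\ref{prop:crit} is a quantitative $\Z_2$ version of this for all aspect ratios. In all these works, positivity at small $\kappa$ requires small $\beta$, and vanishing is not obtained at or below $\beta_c$.

To prove Theorem~\ref{thm:conf}, we expand around the pure gauge theory instead of a product measure. The inputs are the results of Pisztora~\cite{P}, Bodineau~\cite{B}, and Duminil-Copin, Goswami and Raoufi~\cite{DGR} on the ordered Ising model. The idea of building a cluster expansion from a space-time coarse graining of Glauber dynamics is due to Ott~\cite{O}; see also D'Alimonte and Gassmann~\cite{DG}. Lemma~\ref{lem:MO} is the argument of Martinelli and Olivieri~\cite{MO}, adapted to random-cluster measures in~\cite{HS}. The additional work here concerns the non-locality of Wilson loops, and the fact that the matter field can shorten a Wilson line or cut its corners.

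For Theorem~\ref{thm:free} we need the perimeter law above $\beta_c$, proved in~\cite{A,DS}, with control of its constant near $\beta_c$. We obtain this by folding the Ising model along a plane, a technique used in~\cite{ADTW,DP,A}.

\subsection{Structure of paper}

Section~\ref{sec:prel} collects the duality and the results that we quote. Theorems~\ref{thm:conf}, \ref{thm:free} and~\ref{thm:long} are proved in Sections~\ref{sec:conf}, \ref{sec:free} and~\ref{sec:long}, respectively.

\section{Preliminaries}\label{sec:prel}

\subsection{Correlation inequalities}

By the Griffiths inequalities, the expectation of $W_\gamma$ is increasing in each coupling constant, and hence in the volume. The limiting state is therefore invariant under all lattice symmetries, and $\langle W_\gamma\rangle_{\beta,\kappa}\ge t^{|\gamma|}$. When duplicating a system, we use the identity
\begin{equation}\label{eq:dup}
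e^{J\sigma(1+\tau)}=1+\one\{\tau=1\}\bigl(\cosh2J-1+\sigma\sinh2J\bigr),\qquad\sigma,\tau=\pm1.
\end{equation}

Let $m=3$. A finite set of edges $\ell$ contains at least $|\ell|/13$ edges no two of which share a plaquette. At $\kappa=0$, given all other spins, the spins of these edges are independent with means at most $\tanh8\beta$ in absolute value. Hence there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:perim}
\langle W_\ell\rangle_{\beta,0}\le e^{-4c_0|\ell|}\qquad\text{for }\beta\le\beta_c.
\end{equation}

\subsection{Duality}

In the rest of this section, $m=3$. The \emph{dual lattice} has the unit cubes as vertices and the plaquettes as \emph{bonds}. We label the cube $z+[0,1]^3$ by $z$. Define $J$ and $p$ by
\[
e^{-2J}=1-p=\tanh2\beta.
\]
For a box of cubes $\Lambda$, let $E(\Lambda)$ be the set of bonds with both ends in $\Lambda$. Let $\phi^1_\Lambda$ and $\phi^0_\Lambda$ be the random-cluster measures on $E(\Lambda)$ with edge parameter $p$ and cluster weight $2$, with all other bonds open and closed, respectively (see~\cite{G}). Let $\phi$ be the infinite-volume limit of $\phi^1_\Lambda$. It is supercritical when $\beta<\beta_c$. When $\beta>\beta_c$, all clusters are finite and $\phi$ is also the limit of $\phi^0_\Lambda$.

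Let $V_\ell$ be the event that $\ell=\partial S$ for some finite set $S$ of closed bonds. The next lemma is well known (see~\cite{A,DS}).

\begin{lemma}\label{lem:dual}
For every finite set of edges $\ell$, we have $\langle W_\ell\rangle_{\beta,0}=\phi(V_\ell)$.
\end{lemma}

\begin{proof}
By the high temperature expansion, the expectation in $B_N$ is proportional to $\sum_{\partial S=\ell}(1-p)^{|S|}$. This is the mean number of sets $S$ of closed bonds with $\partial S=\ell$, when the plaquettes of $B_N$ are independently open with probability $p$. If one such $S$ exists, the others are $S+\partial D$, where $D$ is a union of clusters not connected to the exterior of $B_N$. Their number is $2^k$, with $k$ the number of such clusters. So the expectation is the wired probability that such an $S$ exists in $B_N$. The wired measures decrease with $N$, and $V_\ell$ is an increasing union of local decreasing events. The claim follows by monotone convergence.
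\end{proof}

\subsection{Results on the Ising model}

For $\beta<\beta_c$ we use two results.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} \cite[Proposition~1.5]{DGR}. If $\Lambda$ is the box of radius $r$ centred at an end of the bond $b$, then $\phi^1_\Lambda(b\text{ open})-\phi^0_\Lambda(b\text{ open})$ decays faster than any power of $r$.
\item\label{I2} \cite[Theorem~3.1]{P} with~\cite{B}. With $\phi$-probability at least $1-Ce^{-cL}$, the restriction of the configuration to a box of side $5L$ has exactly one cluster of diameter at least $L$, and this cluster meets the central box of side $L$.
\end{enumerate}

For $J<J_c$, let $G$ be the two-point function of the Ising model with weight $\exp(J\sum_{\{a,a'\}}s_as_{a'})$, and put $\chi=\sum_zG(z)$ and $B=\sum_zG(z)^2$. Then $\chi<\infty$ by~\cite{ABF}, and $\chi\to\infty$ as $J\uparrow J_c$. The infrared bound~\cite{FSS} states that
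\begin{equation}\label{eq:IR}
0\le J\hat G(k)\le\Bigl(2\sum_{i=1}^3(1-\cos k_i)\Bigr)^{-1}.
\end{equation}
The Aizenman--Graham inequality~\cite{AG} gives $(1+CB)\,d\chi/dJ\ge c\chi^2-CB\chi$ for $J$ near $J_c$. Since $\hat G\le\chi$, Parseval's identity and~\eqref{eq:IR} give $B\le C\sqrt\chi$. Hence $d\chi/dJ\ge c\chi^{3/2}$ near $J_c$, and integration yields the known bound
\begin{equation}\label{eq:chi}
\chi\le C(J_c-J)^{-2}.
\end{equation}

\subsection{Additional notation}

Given an integer $L$, the \emph{block} $Q_v$, $v\in\Z^3$, consists of the cubes with labels in $Lv+[0,L)^3$. We identify blocks with their indices. Two indices are \emph{adjacent} if their distance is one, and connectedness of sets of indices refers to this relation. For $H\subset\Z^3$, we write $H^r$ for its $r$-neighbourhood, $\partial^*H=H^1\setminus H$, and $Q(H)=\bigcup_{v\in H}Q_v$. We abbreviate $\{v\}^r$ to $v^r$.

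An edge is \emph{assigned} to the block of the cube labelled by its lower endpoint, and a bond is assigned to the block of its lower end. Let $A(\gamma)$ be the set of blocks to which the edges of $\gamma$ are assigned. Finally, $n(\ell)$ denotes the number of maximal straight segments of $\ell$.

\section{The confinement phase ($\beta<\beta_c$ and $\kappa$ small)}\label{sec:conf}

In this section, $m=3$ and $\beta<\beta_c$.

\subsection{A coarse graining}

\subsubsection{Localization of surfaces}

Let $U_v$ be the event in~\ref{I2} for the box $Q(v^2)$, and let $\mathcal K_v$ be its unique large cluster. A connected open set through a cube $a\in Q_v$ either has diameter less than $L$, or has a connected subset through $a$ of diameter exactly $L$. In both cases the set in question lies in $Q(v^1)$. In the second case $a\in\mathcal K_w$ for every $w\in v^1$ such that $U_w$ holds. In particular,
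\begin{equation}\label{eq:chain}
\mathcal K_v\cap\mathcal K_w\ne\emptyset\quad\text{if $v,w$ are adjacent and $U_v,U_w$ hold.}
\end{equation}

\begin{lemma}\label{lem:local}
Let $H\supset A(\ell)^2$ be finite, and suppose that $U_v$ holds for all $v\in\partial^*H$. If $V_\ell$ holds, then $\ell$ is the boundary of a set of closed faces of cubes in $Q(H)$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of closed bonds with $\partial S=\ell$. For $v\in\partial^*H$, no edge of $\ell$ lies in the interior of $Q(v^2)$. Hence there is a function $f_v\colon Q(v^2)\to\Z_2$ which changes exactly across the bonds of $S$. It is constant on the clusters of the box, and we normalize it to vanish on $\mathcal K_v$. By~\eqref{eq:chain}, $f_v=f_w$ on their common domain if $v,w\in\partial^*H$ are adjacent.

Let $D$ be the union of the clusters of all cubes $a\in Q_v$ with $v\in\partial^*H$ and $f_v(a)=1$. Each such cluster has diameter less than $L$ and lies in $Q(v^1)$. Thus $D$ is finite, all bonds of $\partial D$ are closed, and $\one_D=f_v$ on $Q_v$ for every $v\in\partial^*H$. Consequently, $S'=S+\partial D$ has boundary $\ell$ and contains no bond with both ends in $Q(\partial^*H)$.

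Let $S''$ consist of those plaquettes of $S'$ which are faces of cubes in $Q(H)$. If $e$ is an edge of a cube in $Q(H)$, then the four cubes around $e$ lie in $Q(H^1)$, so every plaquette of $S'$ containing $e$ belongs to $S''$. All other edges lie neither in $\ell$ nor in $\partial S''$. Hence $\partial S''=\ell$.
\end{proof}

\subsubsection{The dynamics}

For each bond $b$ and integer $j$, take a uniform time in $(j,j+1)$ and a uniform number in $(0,1)$, all independent. We call these the \emph{marks}, and let $\xi_v$ be the marks of the bonds assigned to $v$. At each of its times, $b$ is updated. It becomes open if its number is at most $p$, when its ends are connected without using $b$, and if its number is at most $p/(2-p)$ otherwise. If not, it becomes closed.

Updating only the bonds of $E(\Lambda)$, with all other bonds open or all closed, gives the wired and free chains in $\Lambda$. They preserve $\phi^1_\Lambda$ and $\phi^0_\Lambda$, converge to them, and are monotone. The \emph{upper} chain is the wired chain started with all bonds open, and the \emph{lower} chain is the free chain started with all bonds closed. On $E(\Lambda)$, they enclose every chain in a larger box that is started no later.

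Let $\Lambda_n(b)$ be the box of radius $n$ around the lower end of $b$. Let $\delta_n$ be the maximum over $b$ of the probability that the upper and lower chains in $\Lambda_n(b)$ differ at $b$ after time $n$.

\begin{lemma}\label{lem:MO}
We have $n^5\delta_n\to0$.
\end{lemma}

\begin{proof}
By monotonicity, $\delta_n$ is non-increasing, and by~\ref{I1} it tends to zero. Let $1\le r\le n$ and consider the upper and lower chains in $\Lambda_{2n}(b)$, started at time $0$. Let $\mathcal A$ be the event that they agree on $E(\Lambda_r(b))$ at time $n$. Then $\mathbb P(\mathcal A^c)\le Cr^3\delta_n$. Restarting at time $n$, we see that the probability of $\mathcal A^c$ together with a disagreement at $b$ at time $2n$ is at most $Cr^3\delta_n^2$.

Let $\zeta$ be the state at time $n$ of a stationary wired chain in $\Lambda_{2n}(b)$. Start the wired and free chains in $\Lambda_r(b)$ from $\zeta$ at time $n$. They are ordered, and on $\mathcal A$ they enclose the two original chains. On $E(\Lambda_r(b))$, the law of $\zeta$ lies stochastically between $\phi^0_{\Lambda_r(b)}$ and $\phi^1_{\Lambda_r(b)}$. By monotonicity and stationarity, the two new chains therefore differ at $b$ at time $2n$ with probability at most the difference in~\ref{I1}. Hence
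\[
\delta_{2n}\le Cr^{-9}+Cr^3\delta_n^2.
\]
With $r=\min(n,\lceil\delta_n^{-1/6}\rceil)$ we get $\delta_{2n}\le Cn^{-9}+C\delta_n^{3/2}\le Cn^{-9}+2^{-6}\delta_n$ for large $n$. The claim follows along powers of two, and then for all $n$ by monotonicity.
\end{proof}

For $k\ge0$, let $I_k=[-(k+1)L,-kL]$. Call $(v,k)\in\Z^3\times\Z_{\ge0}$ \emph{good} if the upper and lower chains in $Q(v^3)$, started at time $-(k+2)L$, agree on $E(Q(v^2))$ and satisfy $U_v$ throughout $I_k$. Otherwise call it \emph{bad}. Sites at mutual distances larger than $6$ are good independently.

\begin{lemma}\label{lem:good}
Let $\varepsilon>0$ and $\beta_*<\beta_c$. For every large $L$, a site is bad with probability less than $\varepsilon$ for all $\beta$ in a neighbourhood of $\beta_*$.
\end{lemma}

\begin{proof}
Each bond is updated once per unit time, so it suffices to check agreement at integer times. It fails with probability at most $CL^4\delta_L$. If it holds, both chains agree on $E(Q(v^2))$ with a stationary wired chain in a much larger box $\Lambda$. Given the update times, the latter has law $\phi^1_\Lambda$ after each of the at most $CL^4$ updates in $E(Q(v^2))$ during $I_k$. Letting $\Lambda$ grow, we bound the probability of being bad by $CL^4(\delta_L+\phi(U_v^c))$. At $\beta_*$ this tends to zero, by Lemma~\ref{lem:MO} and~\ref{I2}. For fixed $L$, the probability is continuous in $p$.
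\end{proof}

Let $\omega$ be the decreasing limit, as $n\to\infty$, of the state at time $0$ of the upper chain in $[-n,n]^3$ started at time $-n$. It has law $\phi$, and from now on $V_\ell$ refers to $\omega$.

\subsubsection{Regions of dependence}

For a finite set of edges $\ell$, consider the union of $A(\ell)^2\times\{0\}$ and the set of bad sites. Let $\mathcal C(\ell)$ be the union of those of its components which meet $A(\ell)\times\{0\}$. Let $X(\ell)$ be the $4$-neighbourhood of the projection of $\mathcal C(\ell)$ to $\Z^3$. Note that $X(\ell)=\bigcup_{e\in\ell}X(\{e\})$, and that each $X(\{e\})$ is connected and contains the block of $e$.

Let $\lambda\ge1$ and put $\lambda_1=2^{81}\lambda^{2\cdot9^3}$. Choose $\varepsilon$ in Lemma~\ref{lem:good} so that $\lambda_1\varepsilon^{1/13^4}\le1/2$. Exploring from $A(\ell)\times\{0\}$ shows that there are at most $2^{81j}$ possible sets $\mathcal C(\ell)$ of size $j$. In each of them, all but $125|A(\ell)|$ sites must be bad, and a fraction $13^{-4}$ of these can be chosen independent. The same count shows that $\mathcal C(\ell)$ is almost surely finite. As $|X(\ell)|\le9^3|\mathcal C(\ell)|$, we obtain, for non-empty $\ell$,
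\begin{equation}\label{eq:moment}
\mathbb E\bigl[\lambda^{2|X(\ell)|}\bigr]\le\sum_{j\ge1}\lambda_1^j\,\varepsilon^{(j-125|A(\ell)|)_+/13^4}\le K^{|A(\ell)|},\qquad K=(2\lambda_1)^{125}.
\end{equation}
The constant $K$ does not depend on $L$.

\begin{lemma}\label{lem:det}
Up to a null set, the event $\{X(\ell)=X\}\cap V_\ell$ is determined by $(\xi_v)_{v\in X}$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal C=\mathcal C(\ell)$ is finite and $X(\ell)=X$. Let $\xi'$ be marks that agree with $\xi$ on $X$. The status of every site in or adjacent to $\mathcal C$ depends only on these marks, so $\xi'$ gives the same set $\mathcal C$. All sites of the outer boundary of $\mathcal C$ are good. Let $H_k=\{v:(v,k)\in\mathcal C\}$, and let $F_k$ be the set of bonds with an end in $Q(H_k)$. By Lemma~\ref{lem:local} with $H=H_0$, it suffices to prove that $\xi$ and $\xi'$ give the same configuration on $F_0$.

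Take $n$ large, and run the upper chain in $[-n,n]^3$ from time $-n$ with each of the two sets of marks. For every $(v,k)$ in the outer boundary of $\mathcal C$, the two chains agree on $E(Q(v^2))$ and satisfy $U_v$ during $I_k$. We show by downward induction on $k$ that they agree on $F_k$ during $I_k$. They agree there at the start of $I_k$, because for $v\in H_k$ the site $(v,k+1)$ lies in $\mathcal C$ or in its outer boundary.

Consider an update of $b\in F_k$, and assume that the chains have agreed so far on
\[
F_k^+=F_k\cup\bigcup_{v\in\partial^*H_k}E(Q(v^2)).
\]
If $b$ lies in one of the boxes in this union, there is nothing to prove. Otherwise, both ends of $b$ lie in $Q(H)$ for one component $H$ of $H_k$, and removing $b$ does not affect any $\mathcal K_v$ with $v\in\partial^*H$. Suppose that, in one of the chains, an open path avoiding $b$ joins its ends. An excursion of this path outside $Q(H)$ goes from some $Q_v$ to some $Q_w$, where $v,w\in\partial^*H$ belong to the same component $H'$ of $\Z^3\setminus H$. If the excursion has diameter less than $L$, it lies in $F_k^+$. If not, it starts in $\mathcal K_v$ and ends in $\mathcal K_w$. The set $\partial^*H\cap H'$ is connected~\cite[Lemma~2]{T}, so by~\eqref{eq:chain} the excursion can be replaced by an open path in $F_k^+\setminus\{b\}$. The ends of $b$ are thus connected in the other chain as well, and the update has the same outcome in both. Letting $n\to\infty$ completes the proof.
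\end{proof}

\subsection{A cluster expansion}

\subsubsection{Polymers}

A \emph{polymer} is a finite, non-empty, connected subset of $\Z^3$. Two polymers are \emph{compatible} if their distance is at least two. Given weights $w$, let $\Xi$ be the sum of $\prod_jw(X_j)$ over finite families of pairwise compatible polymers. By the theorem of Koteck\'y and Preiss~\cite{KP}, there is an absolute constant $\epsilon_0\in(0,1)$ with the following property. If $|w(X)|\le\epsilon_0^{|X|}$ for all $X$ and $\sum_X|w(X)|<\infty$, then
\begin{equation}\label{eq:KP}
\Xi=\exp\sum_Y\psi(Y),\qquad\sum_{Y\ni v}|\psi(Y)|e^{|Y|}\le1\quad\text{for all }v.
\end{equation}
Here $Y$ runs over polymers, and $\psi(Y)$ is the total contribution of the clusters with union $Y$. It is an analytic function of the weights of the polymers contained in $Y$.

We fix $\lambda=8/\epsilon_0$. We then fix $L$, and a neighbourhood of a given $\beta_*<\beta_c$, such that~\eqref{eq:moment} holds and $K^{1/L}\le e^{2c_0}$. For a polymer $X$ and $\ell\ne\emptyset$, let
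\[
\pi(\ell,X)=\mathbb P\bigl(X(\ell)=X,\ V_\ell\bigr).
\]
If $\pi(\ell,X)>0$, then $A(\ell)\subset X$, and by Lemma~\ref{lem:local},
\begin{equation}\label{eq:area}
\ell=\partial S\quad\text{for some $S$ with }|S|\le6L^3|X|.
\end{equation}
Moreover, $|A(\ell)|\le|\ell|/L+2n(\ell)$. The Cauchy--Schwarz inequality, \eqref{eq:moment}, \eqref{eq:perim} and Lemma~\ref{lem:dual} therefore give
\begin{equation}\label{eq:pi}
\pi(\ell,X)\le\lambda^{-|X|}K^{|A(\ell)|/2}e^{-2c_0|\ell|}\le\lambda^{-|X|}K^{n(\ell)}e^{-c_0|\ell|}.
\end{equation}

\subsubsection{Cluster expansion of Wilson line observables}

Let $\exc_\gamma(\ell)=|\ell\setminus\gamma|-|\ell\cap\gamma|$ be the length gained when $\gamma$ is replaced by $\gamma+\ell$. For $\gamma\subset B_M$, put
\[
\Xi_\gamma=\sum_{\ell\subset B_M}t^{\exc_\gamma(\ell)}\phi(V_\ell),\qquad
w_\gamma(X)=\sum_{\emptyset\ne\ell\subset B_M}t^{\exc_\gamma(\ell)}\pi(\ell,X).
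\]
The weight $w_\gamma(X)$ depends on $\gamma$ only through the edges assigned to $X$, and it does not depend on $M$ once $Q(X)\subset B_M$.

\begin{proposition}\label{prop:poly}
We have $\langle W_\gamma\rangle_{\beta,\kappa}=t^{|\gamma|}\lim_{M\to\infty}\Xi_\gamma/\Xi_\emptyset$, and $\Xi_\gamma$ is the polymer partition function with weights $w_\gamma$.
\end{proposition}

\begin{proof}
By monotonicity, we may keep the hopping term only on the edges of $B_M$, let $N\to\infty$, and then let $M\to\infty$. Expanding $\prod_{e\subset B_M}(1+t\sigma_e)$ and using Lemma~\ref{lem:dual} gives the first claim.

Let $X$ be a possible value of $X(\ell)$, with components $X_j$, and let $\ell_j\ne\emptyset$ be the part of $\ell$ assigned to $X_j$. Then $X(\ell)=X$ if and only if $X(\ell_j)=X_j$ for all $j$. On this event, Lemma~\ref{lem:local} gives $V_\ell=\bigcap_jV_{\ell_j}$, since cubes in different components do not touch. By Lemma~\ref{lem:det} and independence,
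\[
\mathbb P(X(\ell)=X,\ V_\ell)=\prod_j\pi(\ell_j,X_j).
\]
As $\exc_\gamma(\ell)=\sum_j\exc_\gamma(\ell_j)$, summing over $X$ and $\ell$ gives the second claim.
\end{proof}

\subsection{Upper bounds for polymers}

The excess can be negative, and it vanishes for staircases that cut a corner of $\gamma$. The next lemma shows that these are the only obstacles, and that far from the corners they require a large area.

\begin{lemma}\label{lem:exc}
Let $\ell=\partial S$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma$ is contained in a lattice line, then $\exc_\gamma(\ell)\ge n(\ell)/3$.
\item Let $d\ge1$, and let $\gamma$ be contained in the boundary of a rectangle with sides longer than $d$. If $j$ corners lie within distance $d$ of $\ell$, then
\[
\exc_\gamma(\ell)\ge n(\ell)/3-4|S|/d-4d^3j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii). A \emph{layer} is the set of edges $\{z,z+e_i\}$ with $i$ and $z_i$ fixed. It is a copy of $\Z^2$ in which the plaquettes act as bonds, and each plaquette belongs to two layers. Since $\ell=\partial S$, the edges of $\ell$ in a layer can be paired by paths of plaquettes of $S$ in that layer.

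At most $2|S|/d$ layers contain $d$ or more plaquettes of $S$, and each layer contains at most two edges of $\gamma$. In all other layers, every edge of $\ell\cap\gamma$ is paired with an edge at distance less than $d$, which is therefore not in $\gamma$. Call these partners, and all edges of $\ell\cap\gamma$, \emph{matched}. If $u$ is the number of unmatched edges of $\ell$, then
\[
\exc_\gamma(\ell)\ge u-4|S|/d.
\]
At an endpoint of a maximal segment, two perpendicular edges of $\ell$ meet. If both are matched, the endpoint is at distance less than $d$ from a corner. So there are at most $2u+8d^3j$ such vertices. Each is an endpoint of at most three maximal segments, whence $2n(\ell)\le3(2u+8d^3j)$. This proves (ii).

In case (i), each layer contains at most one edge of $\gamma$, so every edge of $\ell\cap\gamma$ has a partner outside $\gamma$. All matched edges are parallel. The same count gives $\exc_\gamma(\ell)=u\ge n(\ell)/3$.
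\end{proof}

\begin{lemma}\label{lem:weights}
There is $t_0=t_0(L)\in(0,1)$ such that the following hold, uniformly in $M$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma$ is contained in a lattice line and $t\in\mathbb C$ satisfies $|t|\le t_0$, then $|w_\gamma(X)|\le\epsilon_0^{|X|}$ for all $X$.
\item For $0<t\le t_0$ there are $d$ and $s$ with the following property. If $\gamma$ is contained in the boundary of a rectangle with sides longer than $d$, then $0\le w_\gamma(X)\le\epsilon_0^{|X|}$, unless $|X|\le s$ and $Q(X)$ is within distance $d$ of a corner.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of edges is determined by its maximal segments, and a segment by its first edge and its length. There are $3L^3|X|$ edges assigned to $X$. By~\eqref{eq:pi}, for $t_0$ small,
\[
\sum_{\ell\ne\emptyset}|t|^{n(\ell)/3}\pi(\ell,X)\le\lambda^{-|X|}\Bigl(1+\frac{K|t|^{1/3}}{e^{c_0}-1}\Bigr)^{3L^3|X|}\le(2/\lambda)^{|X|}.
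\]
With Lemma~\ref{lem:exc}(i), this proves (i). For (ii), choose $d$ with $t^{-24L^3/d}\le2$ and then $s$ with $t^{-16d^3}\le2^s$. By~\eqref{eq:area} and Lemma~\ref{lem:exc}(ii), we have $w_\gamma(X)\le(4/\lambda)^{|X|}$ if $Q(X)$ is not within distance $d$ of a corner. In general $w_\gamma(X)\le2^s(4/\lambda)^{|X|}$, which is at most $\epsilon_0^{|X|}$ when $|X|>s$.
\end{proof}

We call the polymers excluded in (ii) \emph{exceptional}. Their number is bounded independently of the rectangle.

\subsection{Proof of Theorem~\ref{thm:conf}}

Finitely many neighbourhoods of the kind fixed above cover $[0,\beta_0]$, so it suffices to work in one of them, with $t\le t_0$. Let $\psi_\gamma$ be the function in~\eqref{eq:KP} for the weights $w_\gamma$. When a rectangle is given, the exceptional weights are first replaced by zero. For disjoint $\gamma,\gamma'$, put
\[
\Delta_{\gamma,\gamma'}=\psi_\gamma+\psi_{\gamma'}-\psi_{\gamma+\gamma'}-\psi_\emptyset.
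\]
Then $\Delta_{\gamma,\gamma'}(Y)=0$ unless $Y$ meets both $A(\gamma)$ and $A(\gamma')$. By~\eqref{eq:KP},
\begin{equation}\label{eq:tail}
\sum_{Y\ni v,\ |Y|\ge j}|\Delta_{\gamma,\gamma'}(Y)|\le4e^{-j}.
\end{equation}
This bound is uniform in $M$, so we may let $M\to\infty$ in sums of $\Delta_{\gamma,\gamma'}$.

\medskip\noindent\emph{Step 1: straight lines.}
Let $\gamma,\gamma'$ be consecutive collinear segments of length $n$ which meet at $z$. By Proposition~\ref{prop:poly} and Lemma~\ref{lem:weights}(i),
\[
\log\bigl(g(n)^2/g(2n)\bigr)=\sum_Y\Delta_{\gamma,\gamma'}(Y).
\]
A polymer that meets $A(\gamma')$ and contains a block of $A(\gamma)$ at distance $j$ from the block of $z$ has size at least $j$. By~\eqref{eq:tail}, the terms with $|Y|>k$ contribute at most
\[
4\sum_{j\ge0}e^{-\max(j,k)}\le C(k+1)e^{-k}.
\]
The non-zero terms with $|Y|\le k$ lie within $2k$ blocks of $z$. For $n\ge(2k+2)L$ they equal the corresponding terms $\Delta_z(Y)$ for two half-lines. Hence the sum converges as $n\to\infty$, uniformly for complex $|t|\le t_0$. Its limit $\log\rbf$ is analytic and bounded in this disc, and
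\begin{equation}\label{eq:BF}
\Bigl|\log\rbf-\sum_{|Y|\le k}\Delta_z(Y)\Bigr|\le C(k+1)e^{-k}.
\end{equation}
Since $g$ is invariant under lattice symmetries, \eqref{eq:BF} holds for every position of $z$ relative to the blocks and every direction of the line.

\medskip\noindent\emph{Step 2: the corners cancel.}
Fix a real $t\in(0,t_0]$. Let $r=\min(R,T)$ be large in terms of $L$, $d$ and $s$, and let $k=\lfloor r/(10L)\rfloor$. Let $\gamma$ be one of $\emptyset$, $\gamma_1$, $\gamma_2$ and $\gamma_1+\gamma_2$. For a compatible family $\Gamma$ of exceptional polymers, define $\psi_{\gamma,\Gamma}$ like $\psi_\gamma$, but also set to zero the weights of all polymers incompatible with a member of $\Gamma$. Summing first over the exceptional polymers, we get
\[
\Xi_\gamma=e^{\sum_Y\psi_\gamma(Y)}\sum_\Gamma\Bigl(\prod_{X\in\Gamma}w_\gamma(X)\Bigr)\exp\sum_Y\bigl(\psi_{\gamma,\Gamma}(Y)-\psi_\gamma(Y)\bigr).
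\]
Only polymers $Y$ incompatible with a member of $\Gamma$ contribute to the last exponent, and all of them meet a set of blocks of bounded size. Discarding those with $|Y|>k$ changes the exponent by $O(e^{-k})$, uniformly in $\Gamma$. As all terms are non-negative, the sum over $\Gamma$ changes by a factor $e^{O(e^{-k})}$.

Each remaining $Y$ lies within distance $r/4$ of one corner, so the truncated sum factorizes:
\[
\log\Xi_\gamma=\sum_Y\psi_\gamma(Y)+\sum_{i=1}^4\log K_i(\gamma)+O(e^{-k}).
\]
Here $K_i(\gamma)>0$ depends only on the edges of $\gamma$ within distance $r/4$ of the $i$th corner. One of $\gamma_1$ and $\gamma_2$ has no edges there. The factors $K_i$ therefore cancel in the ratio, and Proposition~\ref{prop:poly} gives
\begin{equation}\label{eq:rho}
\log\rho(R,T)=\sum_Y\Delta_{\gamma_1,\gamma_2}(Y)+O(e^{-k}).
\end{equation}

\medskip\noindent\emph{Step 3: proof of (i).}
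A polymer that contains $v\in A(\gamma_1)$ and meets $A(\gamma_2)$ has size at least $|v_2|$. The vertical sides of $\gamma_1$ have at most two blocks for each value of $v_2$. The bottom side has at most $T$ blocks, all with $|v_2|\ge R/L$. By~\eqref{eq:tail}, the terms of~\eqref{eq:rho} with $|Y|>k$ contribute at most
\[
C(k+1)e^{-k}+4Te^{-R/L}.
\]
The other non-zero terms lie within distance $r/4$ of $x$ or $y$. There the paths are straight and there are no exceptional polymers, so these terms equal $\Delta_x(Y)$ or $\Delta_y(Y)$. Applying~\eqref{eq:BF} twice proves (i).

\medskip\noindent\emph{Step 4: proof of (ii).}
Let $\gamma$ be a segment of length $n$. Every loop $\ell$ has even length, so $\exc_\gamma(\ell)$ is even. Each layer contains an even number of edges of $\ell$, so $\exc_\gamma(\ell)$ is at least the number of edges of $\ell$ perpendicular to $\gamma$. It follows that the non-empty loops of excess at most two are the $1\times k$ rectangles with a side of length $k$ contained in $\gamma$. For large $M$,
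\[
\Xi_\gamma=1+4t^2\sum_{k=1}^n(n-k+1)h_\beta(k)+O(t^4),\qquad\Xi_\emptyset=1+O(t^4).
\]
The limits in Step~1 are uniform in a complex disc, so the Taylor coefficients converge. Using~\eqref{eq:perim} to let $n\to\infty$, we obtain
\[
\log\rbf=-4t^2\sum_{k\ge2}(k-1)h_\beta(k)+O(t^4).
\]
The error is uniform in $\beta$ by Cauchy's estimate. Since $\rho_{\beta,\kappa}=\rbf^2$, this proves (ii).\qed

\section{The free phase ($\beta\ge\beta_c-\kappa^4/64$ and $\kappa$ small)}\label{sec:free}

We show that the ratio vanishes if the cost per unit length of a Wilson loop is small compared with $\log(1/\kappa)$. We then bound this cost near $\beta_c$.

\subsection{A criterion for vanishing}

\begin{proposition}\label{prop:crit}
Let $m\ge3$, and suppose that $\langle W_\ell\rangle_{\beta,\kappa}\ge e^{-\mu|\ell|}$ for all rectangular loops $\ell$. If $q=2mt\in(0,1/2]$ and $qe^{2\mu}<1$, then
\[
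\rho(R,T)\le20\,q^{-1}e^{2\mu}\,(qe^{2\mu})^T\qquad\text{for all }R,T\ge1.
\]
\end{proposition}

\begin{proof}
Fix $T$. Take the two vertical sides of a rectangle of width $T$ and height $n$, together with $i\in\{0,1,2\}$ of its horizontal sides. Let $F_i(n)$ be the expectation of the corresponding Wilson line. Then $\rho(R,T)=F_1(R)^2/F_2(2R)$, $F_0(0)=F_2(0)=1$, and $F_2(2R)^{-1/2}\le e^{\mu(2R+T)}$.

Letting $\beta\to\infty$ bounds $\langle W_\gamma\rangle_{\beta,\kappa}$ by the Ising correlation of $\partial\gamma$ at coupling $2\kappa$. In the high temperature expansion of this correlation, remove edge-disjoint paths that pair up $\partial\gamma$. The paths between two points at distance at least $T$ have total weight at most $\sum_{j\ge T}q^j\le2q^T$. Hence
\[
F_1(n)\le2q^T,\qquad F_0(n)\le12q^{2T}\quad\text{for }n\ge T.
\]
Put $\varepsilon=qe^{2\mu}$ and $\theta=qe^{-2\mu}$. If $2R\le T$, then $\rho(R,T)^{1/2}\le2\varepsilon^T$, and we are done.

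Now let $2R\ge T$. Given the spins in the hyperplane $x_2=0$, the two half-spaces are independent and identically distributed. Apply this to the Wilson lines that consist of two vertical segments of length $n$ hanging from $x$ and $y$, with ($i=1$) or without ($i=0$) the bottom side. It shows that the kernel $((i,n),(i',n'))\mapsto F_{i+i'}(n+n')$ is positive semidefinite. The kernel is bounded, so by the usual construction the shift $n\mapsto n+1$ defines a self-adjoint contraction $\mathbf T$ on a Hilbert space. This space contains unit vectors $\Phi_0,\Phi_1$ with
\[
F_{i+i'}(n)=(\Phi_i,\mathbf T^n\Phi_{i'}).
\]
Let $P$ be the spectral projection onto $\{|\mathbf T|>\theta\}$. Taking $n\in\{T,T+1\}$ even, we get
\[
\|P\Phi_0\|^2\le\theta^{-n}F_0(n)\le12\,\theta^{-1}\varepsilon^T.
\]
Also, $F_1(R)\le\|P\Phi_0\|\,F_2(2R)^{1/2}+\theta^R$. Therefore
\[
\rho(R,T)^{1/2}\le\|P\Phi_0\|+(\theta e^{4\mu})^R\le\bigl(\sqrt{12/\theta}+1\bigr)\varepsilon^{T/2},
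\]
and the claim follows.
\end{proof}

\subsection{Lower bounds for Wilson loops}

In the rest of this section, $m=3$.

\begin{lemma}\label{lem:shift}
For every loop $\ell$, we have $\langle W_\ell\rangle_{\beta,\kappa}\ge\langle W_\ell\rangle_{\beta',0}$, where $\beta'=\beta+\frac12\tanh^4(\kappa/2)$.
\end{lemma}

\begin{proof}
Undo the unitary gauge, so that the hopping term of $e=\{z,z'\}$ reads $2\kappa\varphi_z\sigma_e\varphi_{z'}$ with Higgs spins $\varphi_z=\pm1$. Give each plaquette its own copies of the Higgs spins at its four vertices, and a share $\kappa/2$ of the coupling of each of its edges. The original model is recovered by adding infinite ferromagnetic couplings between the copies of each spin, and the unused shares at the boundary of $B_N$. Omitting these can only decrease the expectation of $W_\ell$. Summing over the copies that belong to a plaquette $b$ gives a factor proportional to $1+\tanh^4(\kappa/2)W_{\partial b}$. This raises $2\beta$ by $\operatorname{artanh}(\tanh^4(\kappa/2))\ge\tanh^4(\kappa/2)$.
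\end{proof}

Let $S_0$ be a rectangle in the plane $x_3=0$, and let $\vartheta$ be the reflection in this plane. Consider a ferromagnetic Ising model with free boundary conditions and $\vartheta$-symmetric couplings, on a large $\vartheta$-symmetric box of cubes $\Lambda$. Denote its partition function and expectation by $Z$ and $\langle\cdot\rangle$. Write $Z^\tw$ and $\langle\cdot\rangle^\tw$ for the same quantities after the signs of the couplings on $S_0$ are reversed.

By the random-cluster expansion, $Z^\tw/Z$ is the probability of the event $\mathcal N$ that no open cycle uses an odd number of bonds of $S_0$. This event is decreasing, so
\begin{equation}\label{eq:mono}
Z^\tw/Z\text{ is non-increasing in each coupling constant.}
\end{equation}

\begin{lemma}\label{lem:fold}
For cubes $a,a'$ above the plane,
\[
\langle s_as_{a'}\rangle^\tw\ge\langle s_as_{a'}\rangle-\langle s_as_{\vartheta a'}\rangle.
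\]
\end{lemma}

\begin{proof}
Replace each bond that crosses the plane by two bonds in series, with equal couplings and the same effective coupling. Let $\Pi$ be the set of new vertices, and let $\Lambda^+$ be the upper half of the graph, including $\Pi$. Write the lower spins as $s_{\vartheta a}=s_a\tau_a$. Set $\tau=1$ on $\Pi$, except that in the twisted model $\tau=-1$ at the vertices coming from $S_0$. In both models the weight is then $\prod_be^{J_bs_b(1+\tau_b)}$. Here $b$ runs over the bonds of $\Lambda^+$, and $s_b,\tau_b$ are products over the ends of $b$.

Expand this product by~\eqref{eq:dup} into a sum over sets of bonds $\eta$. We get
\[
Z\langle s_as_{a'}\rangle=\sum_\eta N(\eta)M(\eta),\qquad Z^\tw\langle s_as_{a'}\rangle^\tw=\sum_\eta N^\tw(\eta)M(\eta),
\]
where $N(\eta)$ and $N^\tw(\eta)$ count the functions $\tau$ that are constant on the clusters of $\eta$ and have the prescribed values on $\Pi$, and
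\[
M(\eta)=\sum_ss_as_{a'}\prod_{b\in\eta}\bigl(\cosh2J_b-1+s_b\sinh2J_b\bigr)\ge0.
\]
Let $D$ be the vertex set of the cluster of $a'$. The term $M(\eta)$ vanishes unless $a\in D$. In the untwisted model, the average of $\tau_{a'}$ given $\eta$ is $\one\{D\cap\Pi\ne\emptyset\}$. Thus $Z(\langle s_as_{a'}\rangle-\langle s_as_{\vartheta a'}\rangle)$ is the part of the first sum in which $D$ avoids $\Pi$.

For a given such $D$, the sums inside and outside $D$ factorize. The inside factor $\alpha(D)\ge0$ is the same in both models. The outside factor is the partition function $Z_D$, respectively $Z_D^\tw$, with $D\cup\vartheta D$ removed. By~\eqref{eq:mono}, $Z_D^\tw/Z_D\ge Z^\tw/Z$. Dropping the other non-negative terms of the twisted sum gives
\[
\langle s_as_{a'}\rangle^\tw\ge\sum_D\alpha(D)\frac{Z^\tw_D}{Z^\tw}\ge\sum_D\alpha(D)\frac{Z_D}{Z}=\langle s_as_{a'}\rangle-\langle s_as_{\vartheta a'}\rangle.\qedhere
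\]
\end{proof}

\begin{proposition}\label{prop:log}
There is an absolute constant $C$ such that, for $\beta>\beta_c$ and every rectangular loop $\ell$,
\[
\langle W_\ell\rangle_{\beta,0}\ge e^{-\mu|\ell|},\qquad\mu=\frac1{8\pi}\log\chi+C,
\]
where $\chi$ is the susceptibility at the dual coupling $J<J_c$.
\end{proposition}

\begin{proof}
By symmetry, let $\ell=\partial S_0$. The \emph{wall} consists of the bonds that join a cube directly above or below $S_0$ to a cube outside this vertical cylinder. Give the wall the coupling $r\in[0,J]$, and all other bonds the coupling $J$. If $r=0$, then flipping the spins in the upper half of the cylinder shows that $Z^\tw=Z$.

Above the plane, the wall has $|\ell|$ bonds $\{a,a'\}$ at each height $n/2$, $n=1,3,5,\dots$. For these, $\langle s_as_{\vartheta a'}\rangle\le G(e_1+ne_3)$ by the Griffiths inequalities. Lemma~\ref{lem:fold} and reflection symmetry give
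\[
\frac d{dr}\log\frac{Z^\tw}Z=\sum_{\{a,a'\}\in\text{wall}}\bigl(\langle s_as_{a'}\rangle^\tw-\langle s_as_{a'}\rangle\bigr)\ge-|\ell|\sum_{n\in2\Z+1}G(e_1+ne_3).
\]
Hence $\phi^0_\Lambda(\mathcal N)\ge e^{-\mu_0|\ell|}$, where
\[
\mu_0=J\sum_{n\in2\Z+1}G(e_1+ne_3)=\frac J2\int_{[-\pi,\pi]^2}\cos k_1\,\bigl(\hat G(k,0)-\hat G(k,\pi)\bigr)\frac{d^2k}{4\pi^2}.
\]
By~\eqref{eq:IR} and $J\hat G\le J_c\chi\le\chi$,
\[
\mu_0\le\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\min(\chi,|k|^{-2})\,d^2k+C\le\frac1{8\pi}\log\chi+C,
\]
where $|k|$ is the Euclidean norm.

As $\mathcal N$ is an intersection of local events, $\phi(\mathcal N)\ge\limsup_\Lambda\phi^0_\Lambda(\mathcal N)$. On $\mathcal N$, each cluster that touches $S_0$ carries a $\Z_2$-valued function which changes along an open bond exactly when that bond is in $S_0$. Let $D$ be the set of cubes where these functions equal one. All clusters are finite, so $D$ is finite, and $S_0+\partial D$ contains no open bond. Thus $V_\ell$ holds, and Lemma~\ref{lem:dual} completes the proof.
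\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

Let $\kappa$ be small and $\beta\ge\beta_c-\kappa^4/64$. Since $\frac12\tanh^4(\kappa/2)=(1+o(1))\kappa^4/32$, Lemma~\ref{lem:shift} and monotonicity give
\[
\langle W_\ell\rangle_{\beta,\kappa}\ge\langle W_\ell\rangle_{\beta_c+\kappa^4/100,\,0}
\]
for every loop $\ell$. The coupling dual to $\beta_c+\kappa^4/100$ satisfies $J_c-J\ge c\kappa^4$, so $\chi\le C\kappa^{-8}$ by~\eqref{eq:chi}. By Proposition~\ref{prop:log}, all rectangular loops satisfy $\langle W_\ell\rangle_{\beta,\kappa}\ge e^{-\mu|\ell|}$ with
\[
\mu=\frac1\pi\log\frac1\kappa+C.
\]
We have $1-2/\pi>1/3$ and $1+2/\pi<2$. With $q=6\tanh2\kappa$ and $\kappa$ small, it follows that
\[
qe^{2\mu}\le C\kappa^{1-2/\pi}\le\kappa^{1/3},\qquad20\,q^{-1}e^{2\mu}\le C\kappa^{-1-2/\pi}\le\kappa^{-2}.
\]
Proposition~\ref{prop:crit} now gives the theorem.\qed

\section{Long rectangles ($\log T$ large compared with $R$)}\label{sec:long}

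\begin{proof}[Proof of Theorem~\ref{thm:long}]
Work in $B_N$ and let $\gamma=\gamma_1+\gamma_2$. Take two independent copies $\sigma$ and $\sigma\tau$ of the model. Apply~\eqref{eq:dup} to every plaquette and edge $i$, with $J_i=2\beta$ or $J_i=2\kappa$, and sum over $\sigma$.

This leads to a sum over pairs $(\eta,S)$. Here $\eta$ is a set of plaquettes and edges, and $S$ is a set of plaquettes such that $\bar S=S\cup(\partial S+\gamma)$ is contained in $\eta$. Let $\mathcal T(\eta)$ be the group of those $\tau$ whose product is $1$ on each edge of $\eta$ and around each plaquette of $\eta$. Let $\mathbf P$ be the probability measure with weights
\[
|\mathcal T(\eta)|\prod_{i\in\bar S}\sinh2J_i\prod_{i\in\eta\setminus\bar S}(\cosh2J_i-1).
\]
The numerator and denominator of the ratio are the expectations of $W_\gamma(\sigma)W_{\gamma_2}(\tau)$ and $W_\gamma(\sigma)$. Hence the ratio in $B_N$ equals the $\mathbf P$-probability that $W_{\gamma_2}(\tau)=1$ for all $\tau\in\mathcal T(\eta)$.

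For $0\le j<T$, the $j$th \emph{ladder} consists of the $2R$ plaquettes of the rectangle between $x_1=j$ and $x_1=j+1$. Its \emph{rungs} are its $2R+1$ edges in direction $e_1$. Let $N_j$ be the set of plaquettes that contain a rung. Let $E_j$ be the event that $\eta\cap N_j$ is the ladder and that $\eta$ contains no rung. On $E_j$, the configuration $\tau$ that equals $-1$ exactly on the rungs belongs to $\mathcal T(\eta)$, and $W_{\gamma_2}(\tau)=-1$.

Any pair $(\eta,S)$ can be modified so that $E_j$ holds. Replace $S\cap N_j$ and $\eta\cap N_j$ by the ladder, remove the rungs from $\eta$, and add to $\eta$ all other edges of plaquettes in $N_j$. The new pair is admissible, because $\partial S+\gamma$ now contains no rung. The map changes only a fixed set of $O(R)$ coordinates, so it is at most $e^{CR}$-to-one and reduces the weight by a factor of at most $e^{CR}$. It does not affect $E_i$ for $i\ne j$. Thus, with a larger $C$,
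\[
\mathbf P(E_j\mid E_0^c\cap\dots\cap E_{j-1}^c)\ge e^{-CR}.
\]
The ratio is therefore at most $(1-e^{-CR})^T$, uniformly in $N$.
\end{proof}

\end{document}
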